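\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ltwo}{{\rm L}^2}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Edge currents for Iwatsuka Hamiltonians]{A short proof of the lower bound on edge currents for Iwatsuka Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a charged particle in the plane, in a magnetic field equal to $b_->0$ on one side of a line and to $b_+>b_-$ on the other. Hislop and Soccorsi proved a quantitative lower bound on the derivative of the band functions of this model, and hence on the current carried along the line by states with energy inside a band. We give a short proof of their theorem, with an explicit constant. It combines the virial identity, the spectral theorem for a harmonic oscillator, and H\"older's inequality, and it needs no eigenfunction expansion or special functions. The same estimates yield the Gaussian localization of the edge states. They also apply when the jump is replaced by a thin transition layer, and then give the lower bound on the whole energy interval rather than on a subinterval.
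\end{abstract}

\maketitle

\tableofcontents

\noindent {\bf Mathematics Subject Classification:} 35J10, 81Q10, 81V70.\\
\noindent {\bf Keywords:} Iwatsuka Hamiltonian, magnetic step, band functions, edge currents, virial identity.

\section{Introduction: Edge currents along a magnetic step}\label{sec:intro}

In a constant magnetic field, a charged particle in the plane moves on closed orbits, and the spectrum of the quantum Hamiltonian reduces to the Landau levels. In the presence of a wall, states with energy between two Landau levels travel along the wall. Lower bounds on these edge currents were proved in \cite{DBP,FGW,HS1,HS2}. A change in the strength of the field across a line has a similar effect. Iwatsuka \cite{I} showed that the spectrum is absolutely continuous for smooth positive fields that depend on one variable and have different limits at its two ends. M\u{a}ntoiu and Purice \cite{MP} obtained propagation estimates, and Dombrowski, Germinet, and Raikov \cite{DGR} proved that the edge conductance is quantized. This article concerns the size of the current.

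Let $0<b_-<b_+$, $r:=b_+/b_-$, and $\eps\ge0$. Let $b$ be a measurable function on $\R$ with $b_-\le b\le b_+$ and $b(x)=b_\pm$ for $\pm x>\eps$. The Hamiltonian on $\Ltwo(\R^2)$ is
\begin{equation}\label{eq:H}
H=p_x^2+(p_y-\beta(x))^2,\qquad \beta(x):=\int_0^x b(s)\,ds .
\end{equation}
As in \cite{HS}, the model is called \emph{sharp} if $\eps=0$ and \emph{smooth} if $\eps>0$, although no regularity of $b$ is assumed. The current of a state $\varphi$ is $J_y(\varphi):=\langle (p_y-\beta)\varphi,\varphi\rangle$. It is governed by the derivatives of the band functions $\omega_j(k)$, $j\geq 1$, which are the eigenvalues of $H$ at fixed momentum $p_y=k$.

Hislop and Soccorsi \cite{HS} considered an integer $j\ge1$ and a number $\delta$ such that
\begin{equation}\label{eq:hyp}
(2j-1)(r^2-1)\le 2,\qquad 0<\delta<(2j-1)\,\frac{r-1}{r+1},
\end{equation}
together with the energy interval
\begin{equation}\label{eq:Delta}
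\Delta_j:=\big((2j-1+\delta)b_-,\,(2j-1-\delta)b_+\big).
\end{equation}
The first condition in \eqref{eq:hyp} is equivalent to their requirement that $r\le\sqrt3$ and $j\le n$, where $n$ is the largest integer with $r^2\le(2n+1)/(2n-1)$. Their main result \cite[Proposition 3.1]{HS} states that, for the sharp model, $\omega_j$ is the only band function taking values in $\Delta_j$, and that
\begin{equation}\label{eq:HS}
\omega_j'(k)\ge c_j\,\delta^3\,\frac{r-1}{r^3}\,b_-^{1/2},\qquad k\in\omega_j^{-1}(\Delta_j),
\end{equation}
with $c_j>0$ depending only on $j$. Their lower bounds on the current follow from this estimate.

We derive \eqref{eq:HS} from three inequalities. Let $u$ be the normalized eigenfunction for $\omega_j(k)\in\Delta_j$, let $t=\beta-k$, and let $S$ be the open half-line, $x>0$ or $x<0$, on the side opposite to the zero of $t$. Then
\[
\omega_j'(k)\ge 2\,\frac{r-1}{r}\int_S|t|u^2,\qquad
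\delta b_-\le (r^2-1)\|t^2u\|_S,\qquad
\|t^2u\|_S^3\le\|t^5u\|\int_S|t|u^2 .
\]
The first comes from the virial identity, the second from the spectral theorem, and the third is H\"older's inequality. It remains to bound $\|t^5u\|$, which is done by a two-term recursion.

\subsection{Relation to earlier work}\label{subsec:earlier}

The first of these inequalities is contained in \cite[Section 3.1]{HS}, where it is reached through the values of $u$ and $u'$ at $x=0$. The quicker derivation used here is also known. The virial theorem was applied to the Iwatsuka model in \cite{MP} and to electric edges in \cite{FGW,HS1,HS2}, and Lemma \ref{lm:virial} below appears, for continuous fields, in \cite{M}. The choice of a comparison oscillator according to the sign of $k$ comes from \cite{HS}. The principle that a state with energy away from the Landau levels must have weight at the edge is already central in \cite{FGW}. The weighted identity behind our moment bound is the usual starting point of Agmon estimates \cite{A}.

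We depart from \cite{HS} in the main step, the lower bound on $\int_S|t|u^2$. There, $u$ is expanded in the Hermite basis. The total weight of its first $j$ coefficients is bounded from below by operator inequalities, and each of these coefficients is then bounded from above using the explicit Hermite functions. The two signs of $k$ need different arguments, and both use the restriction on $r$. The second and third inequalities above replace all of this, and they apply to both signs of $k$ and every $r>1$. We have not found this argument in the literature. The later articles of Miranda and Popoff \cite{MiP1,MiP2} treat a related but different question, the asymptotics of the band functions near the thresholds for a given field.

\subsection{Contents}\label{subsec:contents}

Section \ref{sec:prelim} recalls the fiber decomposition and proves the moment bound. The main result, Theorem \ref{th:main}, is proved in section \ref{sec:slope}. Sections \ref{sec:currents} and \ref{sec:smooth} deduce the existence and localization of edge currents, first for the sharp model and then for the smooth one. Together they recover Proposition 3.1 and Theorems 4.1, 4.5, 5.2, and 5.3 of \cite{HS}, in the numbering of the arXiv version. No result of \cite{HS} is used in the proofs. We do not revisit the perturbation and scattering theory of \cite[Sections 6 and 7]{HS}.

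\subsection{Notation}\label{subsec:notation}

The symbol $\|\cdot\|$ denotes the norm of $\Ltwo(\R)$ or of $\Ltwo(\R^2)$, and $\|\cdot\|_S$ that of $\Ltwo(S)$. An integral with no domain indicated is taken over $\R$. The spectral projection of $H$ for an interval $\Delta$ is $\PP(\Delta)$. The set of Landau levels of a constant field $b_0>0$ is $\Lambda(b_0):=\{b_0,3b_0,5b_0,\dots\}$.

\section{Preliminary analysis of the fiber operators}\label{sec:prelim}

In this section $\eps\ge0$ and $r>1$ are arbitrary. The Fourier transform in $y$ turns $H$ into the direct integral over $k\in\R$ of the operators
\[
h(k)=p_x^2+(\beta(x)-k)^2\quad\text{on }\Ltwo(\R).
\]
We use the following standard facts, see \cite{I}, \cite[Chapter VII, \S4]{K}, and \cite[Section XIII.16]{RS}. The form domain of $h(k)$ is $\{f\in {\rm H}^1(\R):xf\in\Ltwo(\R)\}$. Its spectrum consists of simple eigenvalues $\omega_1(k)<\omega_2(k)<\cdots$. These are analytic in $k$, and the real normalized eigenfunctions $\psi_j(\cdot,k)$ can be chosen analytic in $k$. The Feynman--Hellmann formula holds:
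\begin{equation}\label{eq:FH}
\omega_j'(k)=2\int(k-\beta(x))\,\psi_j(x,k)^2\,dx .
\end{equation}

When $j$ and $k$ are fixed we abbreviate
\[
\lambda:=2j-1,\qquad \Omega:=\lambda b_+,\qquad \omega:=\omega_j(k),\qquad u:=\psi_j(\cdot,k),\qquad t:=\beta-k .
\]
Thus $u''=(t^2-\omega)u$ and $\|u'\|^2+\|tu\|^2=\omega$. Since $t'=b$, the function $t$ has a unique zero $x_k$, which has the sign of $k$, and
\begin{equation}\label{eq:t}
b_-|x-x_k|\le|t(x)|\le b_+|x-x_k| .
\end{equation}
The oscillator $p_x^2+b_0^2(x-x_k)^2$ has simple spectrum $\Lambda(b_0)$, so the min-max principle gives
\begin{equation}\label{eq:bands}
(2l-1)b_-\le\omega_l(k)\le(2l-1)b_+,\qquad l\ge1 .
\end{equation}
In particular $\omega\le\Omega$. The next lemma is the only a priori estimate on $u$ that we need.

\begin{lemma}\label{lm:moments}
For an integer $p\geq0$, let $\mu_p:=\lambda(\lambda+1)\cdots(\lambda+p-1)$, with $\mu_0:=1$. Then
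\[
\|t^pu\|^2\le \mu_p\,b_+^p\le p!\,\Omega^p .
\]
\end{lemma}

\begin{proof}
Put $m_p:=\|t^pu\|^2$, so that $m_0=1$ and $m_1\le\lambda b_+$. If $g$ is real, bounded, and Lipschitz, testing the eigenvalue equation against $g^2u$ gives
\[
\|(gu)'\|^2+\|tgu\|^2=\omega\|gu\|^2+\|g'u\|^2 .
\]
For $p\ge1$ take $g=\min(|t|,R)^p$, which satisfies $|g'|\le pb_+|t|^{p-1}$. Dropping the first term and letting $R\to\infty$, we obtain
\[
m_{p+1}\le\lambda b_+m_p+p^2b_+^2m_{p-1}.
\]
Since $\mu_{p+1}=\lambda\mu_p+p(\lambda+p-1)\mu_{p-1}\ge\lambda\mu_p+p^2\mu_{p-1}$, the first bound follows by induction. The second follows from $\lambda+i\le(i+1)\lambda$.
\end{proof}

\section{Lower bounds on the derivative of the band functions}\label{sec:slope}

\subsection{The virial identity}

The Feynman--Hellmann integrand changes sign. The virial identity allows us to replace it by one that vanishes wherever the field takes a prescribed value.

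\begin{lemma}\label{lm:virial}
For all $\eps\ge0$ and $b_0>0$,
\[
\omega_j'(k)=\frac{2}{b_0}\int(b-b_0)\,t\,u^2 .
\]
\end{lemma}

\begin{proof}
The function $F=(u')^2+(\omega-t^2)u^2$ is locally absolutely continuous, with $F'=-2b\,t\,u^2$. Both $F$ and $F'$ are integrable, so $\int b\,t\,u^2=0$. The right side therefore equals $-2\int tu^2$, which is $\omega_j'(k)$ by \eqref{eq:FH}.
\end{proof}

\subsection{A lower bound in terms of the distance to the Landau levels}

We associate with $k$ a constant field $b_0$ and a half-line $S$:
\begin{equation}\label{eq:S}
\begin{array}{lll}
b_0:=b_-, & S:=(\eps,\infty), & \text{if } k\le0,\\[2pt]
b_0:=b_+, & S:=(-\infty,-\eps), & \text{if } k>0 .
\end{array}
\end{equation}
In both cases $x_k\notin S$, and
\begin{equation}\label{eq:onS}
(b-b_0)\,t=(b_+-b_-)|t|\quad\text{and}\quad |t|\ge|k|\qquad\text{on } S .
\end{equation}
For the sharp model, $b=b_0$ almost everywhere outside $S$.

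\begin{pr}\label{pr:key}
Let $\eps=0$, $r>1$, $j\ge1$, and $k\in\R$, and put $d:=\dist(\omega_j(k),\Lambda(b_0))$. Then
\begin{equation}\label{eq:key}
\omega_j'(k)\ge\frac{2(r-1)}{11\,r}\left(\frac{d}{(r^2-1)\Omega}\right)^{3}\Omega^{1/2}.
\end{equation}
\end{pr}

\begin{proof}
1. Put $M:=\int_S|t|u^2$. By Lemma \ref{lm:virial} and \eqref{eq:onS},
\begin{equation}\label{eq:step1}
\omega_j'(k)=\frac{2(b_+-b_-)}{b_0}\,M\ge 2\,\frac{r-1}{r}\,M .
\end{equation}

\noindent
2. Let $t_0(x):=b_0(x-x_k)$ and $h_0:=p_x^2+t_0^2$. We have $t_0=t$ outside $S$. By \eqref{eq:t}, $r^{-1}|t|\le|t_0|\le r|t|$, and hence $|t_0^2-t^2|\le(r^2-1)t^2$, everywhere. Lemma \ref{lm:moments} shows that $u''$ and $t_0^2u$ belong to $\Ltwo(\R)$, so $u$ lies in the domain of $h_0$. Since the spectrum of $h_0$ is $\Lambda(b_0)$, the spectral theorem gives
\begin{equation}\label{eq:step2}
d\le\|(h_0-\omega)u\|=\|(t_0^2-t^2)u\|\le(r^2-1)\|t^2u\|_S .
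\end{equation}

\noindent
3. Write $t^4=|t|^{2/3}(t^{10})^{1/3}$. H\"older's inequality, Lemma \ref{lm:moments}, and $5!<11^2$ give
\begin{equation}\label{eq:step3}
\|t^2u\|_S^3\le M\,\|t^5u\|\le 11\,\Omega^{5/2}M .
\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:step2}, and \eqref{eq:step3}, we obtain \eqref{eq:key}.
\end{proof}

\subsection{The lower bound on $\Delta_j$}

It remains to insert the hypothesis \eqref{eq:hyp}. We set
\begin{equation}\label{eq:gamma}
c_j:=\frac{\sqrt{2j-1}}{120},\qquad \gamma_j:=c_j\,\delta^3\,\frac{r-1}{r^3}\,b_-^{1/2}.
\end{equation}
The following theorem contains \eqref{eq:HS}.

\begin{theorem}\label{th:main}
Let $\eps=0$ and assume \eqref{eq:hyp}. Then
\begin{itemize}
\item[(i)] $\omega_l^{-1}(\Delta_j)=\emptyset$ for every $l\ne j$;
\item[(ii)] $\omega_j'(k)\ge2\gamma_j$ for every $k\in\omega_j^{-1}(\Delta_j)$.
\end{itemize}
\end{theorem}

\begin{proof}
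1. By \eqref{eq:hyp} we have $r\le\sqrt3$ and $\delta<\lambda(r-1)\le 2/(r+1)<1$. So the interval $[\lambda b_-,\lambda b_+]$, which contains $\Delta_j$, has length less than $b_-$. Hence $(\lambda-2)b_+<\lambda b_-$ and $\lambda b_+<(\lambda+2)b_-$, and (i) follows from \eqref{eq:bands}. Moreover, the distance from a point of $\Delta_j$ to $\lambda b_\pm$ lies between $\delta b_-$ and $b_-$. Its distance to the other points of $\Lambda(b_\pm)$ is then at least $2b_\pm-b_-\ge b_-$. Therefore
\begin{equation}\label{eq:dist}
\dist(\Delta_j,\Lambda(b_\pm))\ge\delta b_- .
\end{equation}

\noindent
2. Put
\begin{equation}\label{eq:tau}
\tau:=\frac{\delta b_-}{(r^2-1)\Omega}=\frac{\delta}{\lambda r(r^2-1)}\ge\frac{\delta}{2r}.
\end{equation}
Since $88\,r^{1/2}\le88\cdot3^{1/4}<120$, we have
\begin{equation}\label{eq:compare}
\frac{r-1}{11\,r}\,\tau^3\,\Omega^{1/2}\ge\frac{\lambda^{1/2}}{88\,r^{1/2}}\,\delta^3\,\frac{r-1}{r^3}\,b_-^{1/2}\ge\gamma_j .
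\end{equation}
By Proposition \ref{pr:key} and \eqref{eq:dist}, $\omega_j'(k)$ is at least twice the left side of \eqref{eq:compare}.
\end{proof}

\begin{remark}
The power $\delta^3$ reflects only our choice of the moment $\|t^5u\|$. For an integer $p\ge3$, write $t^4=|t|^{\theta}(t^{2p})^{1-\theta}$ with $\theta=(2p-4)/(2p-1)$. The same steps give
\[
\omega_j'(k)\ge2\,\frac{r-1}{r}\,(p!)^{-3/(2p-4)}\,\tau^{2+3/(p-2)}\,\Omega^{1/2},\qquad k\in\omega_j^{-1}(\Delta_j).
\]
So $\delta^3$ may be replaced in \eqref{eq:HS} by $\delta^\alpha$ for any $\alpha>2$, with a constant depending on $\alpha$. We have not tried to optimize the numerical constants.
\end{remark}

\section{Edge currents and their localization for the sharp model}\label{sec:currents}

\subsection{The lower bound on the current}

Let $\varphi=\PP(\Delta_j)\varphi$. By Theorem \ref{th:main}(i), the Fourier transform of $\varphi$ in $y$ has the form
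\begin{equation}\label{eq:state}
\hat\varphi(x,k)=f(k)\,\psi_j(x,k),\qquad \|f\|=\|\varphi\|,\qquad f=0 \text{ outside }\omega_j^{-1}(\Delta_j).
\end{equation}

\begin{theorem}\label{th:current}
Let $\eps=0$ and assume \eqref{eq:hyp}. If $\varphi=\PP(\Delta_j)\varphi$, then
\[
J_y(\varphi)\ge c_j\,\delta^3\,\frac{r-1}{r^3}\,b_-^{1/2}\,\|\varphi\|^2 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:state} and \eqref{eq:FH},
\begin{equation}\label{eq:J}
J_y(\varphi)=\frac12\int\omega_j'(k)\,|f(k)|^2\,dk .
\end{equation}
Now apply Theorem \ref{th:main}(ii).
\end{proof}

\subsection{Gaussian localization}

The estimates already obtained also confine these states to a strip with width of order $b_-^{-1/2}$.

\begin{theorem}\label{th:loc}
Let $\eps=0$, assume \eqref{eq:hyp}, and put $R_j:=12\sqrt{2j-1}/\delta$. If $\varphi=\PP(\Delta_j)\varphi$ and $s\ge0$, then
\begin{equation}\label{eq:loc}
\int_{|x|\ge(R_j+s)b_-^{-1/2}}|\varphi(x,y)|^2\,dx\,dy\le2^{2j-1}e^{-s^2/(2r)}\|\varphi\|^2 .
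\end{equation}
\end{theorem}

\begin{proof}
1. Let $k\in\omega_j^{-1}(\Delta_j)$. By \eqref{eq:step2} and \eqref{eq:dist} we have $\|t^2u\|_S\ge\tau\Omega$. With section \ref{sec:smooth} in mind, we use only
\begin{equation}\label{eq:weak}
\|t^2u\|_S\ge0.99\,\tau\Omega .
\end{equation}
Since $|t|\ge|k|$ on $S$, Lemma \ref{lm:moments} gives $|k|\,\|t^2u\|_S\le\|t^3u\|\le\sqrt6\,\Omega^{3/2}$. Together with \eqref{eq:tau} and $r\le\sqrt3$, this yields
\[
|k|\le\frac{5\,\Omega^{1/2}}{2\tau}\le\frac{5r^{3/2}\lambda^{1/2}}{\delta}\,b_-^{1/2}\le R_j\,b_-^{1/2}.
\]

\noindent
2. By Lemma \ref{lm:moments} and the binomial series,
\[
\int e^{t^2/(2b_+)}u^2\le\sum_{p\ge0}\frac{\mu_p}{p!}\,2^{-p}=2^\lambda .
\]
If $|x|\ge(R_j+s)b_-^{-1/2}$, then $|t|\ge b_-|x|-|k|\ge sb_-^{1/2}$. So the integral of $u^2$ over this region is at most $2^\lambda e^{-s^2/(2r)}$. Multiplying by $|f(k)|^2$ and integrating in $k$, we obtain \eqref{eq:loc} from \eqref{eq:state}.
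\end{proof}

\begin{remark}\label{rm:loc}
Let $\varepsilon_1,\varepsilon_2>0$ and $I=[-(1+\varepsilon_1)b_-^{-1/2+\varepsilon_2},(1+\varepsilon_1)b_+^{-1/2+\varepsilon_2}]$. Take $s=\varepsilon_1r^{-1/2}b_-^{\varepsilon_2}$. As soon as $r^{-1/2}b_-^{\varepsilon_2}\ge R_j$, the complement of $I$ lies in the region of integration in \eqref{eq:loc}. Since $r^2\le3$, the mass of a normalized state $\varphi=\PP(\Delta_j)\varphi$ outside $I\times\R$ is then at most $2^{2j-1}\exp(-\varepsilon_1^2b_-^{2\varepsilon_2}/6)$. For large $b_-$ this is smaller than $\exp(-\varepsilon_1^2b_-^{2\varepsilon_2}/8)$, which gives the statement of \cite[Theorem 4.5]{HS}.
\end{remark}

\section{Fields with a thin transition layer}\label{sec:smooth}

We now let $\eps>0$. The proof of Proposition \ref{pr:key} applies directly, with one error term in each of its first two steps, so no comparison with the sharp Hamiltonian is needed. With $\tau$ as in \eqref{eq:tau}, put
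\[
\eps_j:=\frac{\tau^3\,\Omega^{1/2}}{25\,b_+}=\frac{\tau^3}{25}\left(\frac{2j-1}{r}\right)^{1/2}b_-^{-1/2}.
\]

\begin{theorem}\label{th:smooth}
Assume \eqref{eq:hyp} and $0<\eps\le\eps_j$. Then $\omega_l^{-1}(\Delta_j)=\emptyset$ for $l\ne j$, and $\omega_j'(k)\ge\gamma_j$ for $k\in\omega_j^{-1}(\Delta_j)$. Every $\varphi=\PP(\Delta_j)\varphi$ satisfies
\[
J_y(\varphi)\ge\frac{c_j}{2}\,\delta^3\,\frac{r-1}{r^3}\,b_-^{1/2}\,\|\varphi\|^2 ,
\]
as well as the localization estimate \eqref{eq:loc}.
\end{theorem}

\begin{proof}
The first step in the proof of Theorem \ref{th:main} used only \eqref{eq:hyp} and \eqref{eq:bands}. So the first assertion holds, and so do \eqref{eq:dist}, \eqref{eq:state}, and \eqref{eq:J}. Fix $k\in\omega_j^{-1}(\Delta_j)$, take $b_0$ and $S$ from \eqref{eq:S}, and define $M$, $t_0$, and $h_0$ as before. Put $\eta:=b_+\eps\,\Omega^{-1/2}$, so that $\eta\le\tau^3/25$.

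\noindent
1. If $k\le0$, then $(b-b_0)t$ can be negative only for $-\eps\le x<x_k\le0$. If $k>0$, it can be negative only for $0<x_k<x\le\eps$. At such points $|t|\le b_+\eps$. Lemma \ref{lm:virial} and \eqref{eq:onS} therefore give
\begin{equation}\label{eq:smooth1}
\omega_j'(k)\ge\frac{2(b_+-b_-)}{b_0}\,\big(M-\eta\,\Omega^{1/2}\big).
\end{equation}

\noindent
2. If $x\notin S$, the segment from $x_k$ to $x$ avoids $S$. On this segment $b=b_0$ except in $[-\eps,\eps]$, so $|t-t_0|\le2\eps(b_+-b_-)$ at $x$. Since $|t+t_0|\le(r+1)|t|$, we get $|t_0^2-t^2|\le2\eps b_-(r^2-1)|t|$ outside $S$. Using $\|tu\|\le\Omega^{1/2}$, we find in place of \eqref{eq:step2}
\[
\delta b_-\le\|(t_0^2-t^2)u\|\le(r^2-1)\big(\|t^2u\|_S+2\eta\,\Omega\big),
\]
that is, $\|t^2u\|_S\ge(\tau-2\eta)\Omega$. By \eqref{eq:hyp} we have $\tau<1/(r(r+1)^2)<1/4$. Hence $2\eta<\tau/200$, and \eqref{eq:weak} holds.

\noindent
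3. Inequality \eqref{eq:step3} is unchanged. With \eqref{eq:weak} it gives
\[
M-\eta\,\Omega^{1/2}\ge\Big(\frac{0.97}{11}-\frac1{25}\Big)\tau^3\,\Omega^{1/2}\ge\frac{\tau^3\,\Omega^{1/2}}{22}.
\]
Now \eqref{eq:smooth1} and \eqref{eq:compare} yield $\omega_j'(k)\ge\gamma_j$, and the bound on the current follows from \eqref{eq:J}. Finally, the proof of Theorem \ref{th:loc} applies as it stands, since \eqref{eq:weak} holds.
\end{proof}

\begin{remark}
In \cite[Theorems 5.2 and 5.3]{HS} the lower bound on the current and the localization are obtained for energies in a subinterval $\Delta_{\eps,j}$ of $\Delta_j$ with the same midpoint. Theorem \ref{th:smooth} and the computation in Remark \ref{rm:loc} show that one may take $\Delta_{\eps,j}=\Delta_j$.
\end{remark}

\end{document}
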